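# Periods of tropical complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit of the integral Hodge structure of a degenerating complete intersection in a smooth projective toric variety, assuming that the valuations of the coefficients are generic. In every degree, the homology lattice, the monodromy, the limit Hodge filtration and the intersection form are expressed through the tropicalization, the leading coefficients and a Gamma class. The family need not be Calabi–Yau, and the triangulation need not be unimodular.

## 1. Introduction

A degenerating family of projective manifolds with unipotent monodromy determines a polarized logarithmic Hodge structure (PLH) on the standard log point [KU]. It consists of a lattice, its monodromy, the limit Hodge filtration and the polarization. Yamamoto [Y1] proposed that these should be computable from the tropicalization. He treated Calabi–Yau hypersurfaces given by unimodular triangulations. Using the mirror theorem of Iritani [I], he described the residual part of their middle cohomology, with the lattice of vanishing cycles.

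We compute all four data on the whole integral homology, for complete intersections with arbitrary Newton polytopes and arbitrary regular triangulations. No mirror theorem is used.

We now fix the setting. Write $\mathbf i=\sqrt{-1}$. Let $N$ be a lattice of rank $n$ with dual $M$, and let $A=A_1\sqcup\dots\sqcup A_r$ be a finite set. Consider
$$f_i=\sum_{v\in A_i}k_v(t)\,x^{m_v},\qquad k_v(t)=c_vt^{\lambda_v}+\text{higher terms},\quad c_v\neq0,$$
where the $k_v$ are convergent Laurent series and the $m_v\in M$ are distinct within each $A_i$. Let $\Sigma$ be a projective unimodular fan refining the normal fans of the Newton polytopes. Let $V_t$ be the closure of $\{f_1=\dots=f_r=0\}$ in the toric variety of $\Sigma$, and put $d=n-r$.

For $\rho\in\Sigma$, put $N_\rho=N/(N\cap\mathbb R\rho)$, with dual $M_\rho$. Let $A^\rho$ be the set of $v$ such that $m_v$ lies on the face of its Newton polytope where the elements of $\rho$ are minimal. For $w\in N_{\rho,\mathbb R}$, let $\sigma_i(w)$ be the set of $v\in A_i\cap A^\rho$ minimizing $\lambda_v+\langle m_v,w\rangle$, computed with any lift of $w$. Put $\sigma(w)=\bigsqcup_i\sigma_i(w)$. Let $\mathscr T$ be the collection of all subsets of the sets $\sigma(w)$. We assume:

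> **(G)** For each $\sigma\in\mathscr T$, the vectors $\tilde m_v=(m_v,e_i)\in M\oplus\mathbb Z^r$, for $v\in\sigma_i=\sigma\cap A_i$ and $1\le i\le r$, are linearly independent.

Thus $\mathscr T$ triangulates the Cayley polytope. Condition (G) holds when $\lambda$ avoids finitely many hyperplanes. It makes $V_t$ smooth for small $t\ne0$.

Let $\mathrm{Box}$ be the finite set of $\alpha\in[0,1)^A$ with $\operatorname{supp}\alpha\in\mathscr T$ and $\sum\alpha_v\tilde m_v\in M\oplus\mathbb Z^r$. Write $|\alpha|=\sum\alpha_v$. We call $\mathscr T$ *unimodular* if $\mathrm{Box}=\{0\}$.

For $\sigma\in\mathscr T$, put $N^\sigma=\bigoplus_i\mathbb Z^{\sigma_i}/\mathbb Z(1,\dots,1)$. The basis vector indexed by $v$ gives elements $y_v\in\mathbb Z[N^\sigma]$ and $D_v\in\operatorname{Sym}N^\sigma_{\mathbb C}$. For $v\notin\sigma$ we set $y_v=1$ and $D_v=0$; this also defines restriction maps for $\sigma'\subset\sigma$. Consider the ideals
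$$I_\sigma=\prod_{i=1}^r(y_v-1:v\in\sigma_i)\subset\mathbb Z[N^\sigma],\qquad J_\sigma^\alpha=\prod_{i:\ \alpha|_{A_i}=0}(D_v:v\in\sigma_i)\subset\operatorname{Sym}N^\sigma_{\mathbb C},$$
with the convention that $J^\alpha_\sigma=0$ unless $\operatorname{supp}\alpha\subset\sigma$. Put
$$J_\sigma=\bigoplus_{\alpha\in\mathrm{Box}}J^\alpha_\sigma,\qquad I(\rho)=\varprojlim_{\sigma\subset A^\rho}I_\sigma,\qquad J(\rho)=\varprojlim_{\sigma\subset A^\rho}J_\sigma .$$

For $\sigma\subset A^\rho$ there is a map $N_\rho\to N^\sigma$, $\nu\mapsto(\langle m_v,\nu\rangle)_v$. Its cokernel is finite by (G). It makes $I(\rho)$ a $\mathbb Z[N_\rho]$-module and $J(\rho)$ a $\operatorname{Sym}N_\rho$-module. Form the bar complex of the first and the Koszul complex of the second, and sum over $\rho$:
$$K^B=\bigoplus_{\rho,j}I(\rho)\otimes\mathbb Z[N_\rho^{\,j}],\qquad K^{dR}=\bigoplus_{\rho,j}J(\rho)\otimes{\textstyle\bigwedge^j}N_\rho .$$
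The summand $(\rho,j)$ has homological degree $d-\dim\rho+j$. The total differentials also include the restriction maps from $\rho$ to the cones having $\rho$ as a facet, with incidence signs.

For homogeneous $g\in J^\alpha_\sigma$, define the *level* of $g\otimes\nu_1\wedge\dots\wedge\nu_j$ to be $\deg g+|\alpha|-r+j$. The complex $K^{dR}$ is graded by $\alpha$ and by level.

Let $\operatorname{ch}$ be the substitution $y_v\mapsto e^{D_v-2\pi\mathbf i\alpha_v}$ in each summand $\alpha$. By Stokes' theorem,
$$\operatorname{ch}\bigl(g[\nu_1|\cdots|\nu_j]\bigr)=\operatorname{ch}(g)\int_{1\ge\theta_1\ge\dots\ge\theta_j\ge0}e^{\sum_a\theta_a\nu_a}\,d\theta\ \otimes\ \nu_1\wedge\dots\wedge\nu_j\tag{1.1}$$
is a chain map from $K^B$ to the completion of $K^{dR}$ by level. We will see that completing does not change the homology.

Fix branches of $\log c_v$. On the summand $\alpha$, put
$$\widehat\Gamma=\prod_{v\in A}\frac{\Gamma(1-\alpha_v+D_v/2\pi\mathbf i)}{\Gamma(1-\alpha_v)},\qquad \Psi=\widehat\Gamma\cdot\prod_{v\in A}c_v^{-D_v/2\pi\mathbf i}\cdot\operatorname{ch}.$$

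By monodromy we mean counterclockwise parallel transport. If $T_u$ is its unipotent part, the limit Hodge filtration is
$$F=\lim_{t\to+0}\exp\Bigl(\frac{\log t}{2\pi\mathbf i}\log T_u\Bigr)F_t .$$
On homology, $F^{-\ell}H_k$ is the annihilator of $F^{\ell+1}H^k$.

**Theorem 1.1.** *For small $t>0$ and every $k$, there is an isomorphism $H_k(V_t,\mathbb Z)\cong H_k(K^B)$ with the following properties.*

1. *The monodromy is multiplication by $\prod_v y_v^{-\lambda_v}$.*
2. *The map $\Psi\colon H_k(V_t,\mathbb C)\to H_k(K^{dR})$ is an isomorphism. It sends $F^{-\ell}$ onto the part of level at most $\ell$.*

To describe the polarization, consider the compact tropical variety
$$X=\{w:\ |\sigma_i(w)|\ge2\text{ for all }i\}$$
in the tropical toric variety $\bigsqcup_\rho N_{\rho,\mathbb R}$. For $w\in X\cap N_{\rho,\mathbb R}$, let $V_w\subset N_\rho\otimes\mathbb C^\times$ be defined by the equations $\sum_{v\in\sigma_i(w)}x^{m_v}=0$. It has the cohomology of its closed coamoeba, and the coamoebas of nearby points map to that of $w$. Hence the groups $H^p(V_w,\mathbb C)$ form a constructible sheaf $\mathcal F^p$ on $X$.

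Turning the coefficient of $x^{m_v}$ once around the origin gives an automorphism of $\mathcal F^p$. On a stalk, these automorphisms act by translations, through the finite group $\operatorname{coker}(N\to N^{\sigma(w)})$. So $\mathcal F^p=\bigoplus_{\alpha\in\mathrm{Box}}\mathcal F^p_\alpha$, where the eigenvalues on $\mathcal F^p_\alpha$ are $e^{2\pi\mathbf i\alpha_v}$. Let $\alpha^*$ be the fractional part of $-\alpha$, and put
$$\epsilon(\alpha)=|\alpha|-\#\{i:\alpha|_{A_i}\ne0\},\qquad d_\alpha=d-\epsilon(\alpha)-\epsilon(\alpha^*).$$
The sheaf $\mathcal F^p_\alpha$ is supported on $X_\alpha=\{w\in X:\operatorname{supp}\alpha\subset\sigma(w)\}$. By (G), $\dim X_\alpha\le d_\alpha$.

On an oriented $d_\alpha$-dimensional cell of $X_\alpha$, the variety $V_w$ is the product of the tangent space of the cell and an oriented manifold of dimension $2d-d_\alpha$. The intersection form of this manifold pairs $\mathcal F_\alpha^\bullet$ with $\mathcal F_{\alpha^*}^\bullet$ (see Section 6). Taking cup products with the Koszul sign rule and summing over these cells gives
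$$Q_{\rm trop}\colon H^q(X,\mathcal F^p_\alpha)\times H^{q'}(X,\mathcal F^{p'}_{\alpha^*})\to\mathbb C,\qquad q+q'=d_\alpha,\quad p+p'=2d-d_\alpha .$$
We set $Q_{\rm trop}=0$ on all other pairs of summands.

**Theorem 1.2.**

1. *There is an isomorphism, independent of the $c_v$,*
$$H_{2d-k}(K^{dR})\cong\bigoplus_\alpha\bigoplus_{p+q=k}H^q(X,\mathcal F^p_\alpha),$$
*in which the displayed summand has level $d-p+\epsilon(\alpha)$.*
2. *Regard $\Psi$ as a map on cohomology by Poincaré duality. Then $\int_{V_t}\xi\cup\xi'=Q_{\rm trop}(\Psi\xi,\Psi\xi')$.*
3. *If $\Psi\xi$ lies in the summand $\alpha=0$, then $\Psi(\xi\cup\xi')=\Psi\xi\cup\Psi\xi'$.*

**Corollary 1.3.** *If $\mathscr T$ is unimodular, then $\Psi$ is a ring isomorphism from $H^\bullet(V_t,\mathbb C)$ to the tropical cohomology of $X$ in the sense of [IKMZ]. It sends $F^a$ to the part with $p\ge a$, and the monodromy to $\exp(-\sum\lambda_vD_v)$. It sends $H^\bullet(V_t,\mathbb Q)$ to*
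$$\exp\Bigl(-\sum_v\frac{\log c_v}{2\pi\mathbf i}D_v+\sum_{k\ge2}\frac{\zeta(k)}{k}\sum_v\Bigl(\frac{-D_v}{2\pi\mathbf i}\Bigr)^{k}\Bigr)\cdot\bigoplus_{p,q}H^q(X,\mathcal F^p_{\mathbb Q}).$$

These results rest on Theorem 3.1, which holds for any family transversal to the strata of a semistable toric degeneration. It computes the lattice and the limit Hodge filtration from the tropicalization and the initial degenerations, whether or not the family is a complete intersection.

We turn to earlier work. The graded pieces of the limit Hodge structure were studied tropically in [IKMZ, KS]. Periods of holomorphic volume forms were computed tropically in [AGIS, RS]. The closest results are the following.

- For unimodular hypersurfaces, Yamamoto computed the periods of residue forms over spheres and tori, and obtained the PLH when $d=1$ [Y2]. In [Y3] he computed periods and intersection numbers of middle-dimensional cycles attached to interior lattice points.
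- For generic degenerations of hypersurfaces in projective space, Asakura and Matsubara-Heo [AM] express the limiting periods through logarithms, Gamma values and Dirichlet $L$-values, using GKZ connection formulas. They also track a de Rham structure over a subfield of $\mathbb C$, which we do not.
- Gamma series with values in Stanley–Reisner rings and their twisted sectors go back to [Sti, BH]. Han [H] compares them with periods for affine hypersurfaces.

Our class $\widehat\Gamma$ is a normalization of the orbifold Gamma class of [I]. The proof combines the Mellin transform of Gabber–Loeser [GL] with cellular complexes of the kind used by Beilinson and Nori [N].

Section 2 constructs a polyhedral decomposition adapted to the family, and Section 3 proves the general theorem. Section 4 computes its terms for complete intersections. Theorem 1.1 is proved in Section 5, and Theorem 1.2 in Section 6.

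## 2. Constructions of polyhedral decompositions

Let $\mathscr P$ be a polyhedral decomposition of $N_{\mathbb R}$ with integral vertices. We call it *unimodular* if the closed cones over the sets $\tau\times\{1\}$ generate a unimodular fan, whose part at height $0$ is $\Sigma$, and whose toric variety $\mathbb P_{\mathscr P}$ is projective over the $t$-line. We write $\rho(\tau)\in\Sigma$ for the recession cone of $\tau$, and we orient all cells. For the existence statement below, compare [HK, Proposition 2.3].

**Lemma 2.1.** *After replacing $t$ by a power of $t$, there is a unimodular $\mathscr P$ with the following properties. The function $\sigma(w)$ has a constant value $\sigma(\tau)\subset A^{\rho(\tau)}$ on the relative interior of each cell $\tau$. For each $\rho$, the sequence*
$$0\to I(\rho)\to\bigoplus_{\substack{\rho(\tau)=\rho\\ \dim\tau=\dim\rho}}I_{\sigma(\tau)}\to\bigoplus_{\substack{\rho(\tau)=\rho\\ \dim\tau=\dim\rho+1}}I_{\sigma(\tau)}\to\cdots$$
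*is exact. The same holds with $J$ in place of $I$.*

*Proof.* Write $w=\sum_ea_e(w)e$ in terms of the primitive generators of a cone of $\Sigma$ containing $w$. Fix an integer $R>\max|\lambda_u-\lambda_v|$.

On a maximal cone, some $v_0\in A_i$ minimizes all the generators at once. If $a_e(w)\ge R$ and $\langle m_v-m_{v_0},e\rangle\ge1$, then $v\notin\sigma_i(w)$. So $\sigma(w)$ is contained in $A^{\mathbb R_{\ge0}e}$ and does not change as $a_e$ varies in $[R,\infty)$.

Let $B$ be the union of cubes defined by $a_e\le R$ for all $e$. The retraction $N_{\mathbb R}\to B$ replacing each $a_e$ by $\min(a_e,R)$ preserves $\sigma$. Let $B_\rho\subset B$ be the locus where $a_e=R$ for all generators $e$ of $\rho$.

Subdivide the cubes according to the value of $\sigma$. Replacing $t$ by a power dilates $\lambda$, and we dilate $R$ accordingly. By [KKMS, Chapter III, Theorem 4.1], a suitable dilate of this subdivision has a regular unimodular triangulation. Let $\mathscr P$ consist of the cells $\delta+\rho$, where $\delta$ is a simplex of $B_\rho$. They are unimodular, because the directions of $\delta$ and $\rho$ involve disjoint sets of coordinates. Each step, starting from $\Sigma$, is a regular subdivision, so $\mathbb P_{\mathscr P}$ is projective over the line.

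For $S\in\mathscr T$ with $S\subset A^\rho$, consider the subcomplex $B_{\rho,S}=\{w\in B_\rho:S\subset\sigma(w)\}$. Projection identifies $B_\rho$ with the analogue of $B$ for the quotient fan in $N_{\rho,\mathbb R}$. Hence $B_{\rho,S}$ is a retract of the nonempty convex set $\{w\in N_{\rho,\mathbb R}:S\subset\sigma(w)\}$, and is contractible.

After its first term, our sequence is the cochain complex of $B_\rho$ with coefficients $I_\sigma$. Its $H^0$ is $I(\rho)$, since every $B_{\rho,S}$ is nonempty and connected. The coefficient system $I_\sigma$ has a finite left resolution: the tensor product over $i$ of the injections
$$\mathbb Z[\mathbb Z^{\sigma_i}]\xrightarrow{\ \prod_{v\in\sigma_i}y_v-1\ }(y_v-1:v\in\sigma_i)\subset\mathbb Z[\mathbb Z^{\sigma_i}].$$
Use the splitting $\mathbb Z[y^{\pm1}]=\mathbb Z\oplus(y-1)\mathbb Z[y^{\pm1}]$ in each variable. Every term of the resolution becomes a direct sum of constant systems on subcomplexes $B_{\rho,S}$. These have no higher cohomology, so neither does $I_\sigma$.

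For $J^\alpha_\sigma$, use multiplication by $\sum_{v\in\sigma_i}D_v$ and the subcomplexes $B_{\rho,S\cup\operatorname{supp}\alpha}$. ∎

## 3. Logarithmic Hodge theory

### 3.1. A complex on the tropicalization

In this section $\mathscr P$ is any unimodular decomposition. Let $\mathcal V$ be a closed $(d+1)$-dimensional complex submanifold of the part of $\mathbb P_{\mathscr P}$ over a small disk, transversal to all torus orbits. It is a semistable degeneration, with fibres $V_t$.

For $\tau\in\mathscr P$, let $N_\tau$ be the quotient of $N$ by the tangent lattice of $\tau$, with dual $M_\tau$. The corresponding orbit of the central fibre is $O_\tau=N_\tau\otimes\mathbb C^\times$. Its characters are $x^mt^{-\langle m,\tau\rangle}$ for $m\in M_\tau$. Put $Z_\tau=\mathcal V\cap O_\tau$, with closure $\bar Z_\tau$ and boundary $\partial Z_\tau$. If nonempty, it has dimension $d_\tau=d-\dim\tau$.

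Let $\mathcal L_\tau$ be the local system on $O_\tau$ whose stalk at $x$ is freely generated by the points $\zeta\in N_{\tau,\mathbb C}$ with $\exp(2\pi\mathbf i\zeta)=x$. Define the $\mathbb Z[N_\tau]$-module
$$\mathcal M_\tau=H^{BM}_{d_\tau}(Z_\tau,\mathcal L_\tau)\cong H^{d_\tau}(Z_\tau,\mathcal L_\tau).$$
We have
$$H^{BM}_k(Z_\tau,\mathcal L_\tau)=0\qquad(k\ne d_\tau).\tag{3.1}$$
With coefficients in any field, this is the $t$-exactness of the Mellin transform ([GL], [LMW, Theorem 3.2]). The integral statement follows by universal coefficients, since $Z_\tau$ is affine. For complete intersections, Lemma 4.1 gives a direct proof.

Let $\mathfrak a$ be the augmentation ideal, and let $\widehat{\mathcal M}_\tau$ be the $\mathfrak a$-adic completion of $\mathcal M_\tau\otimes\mathbb C$. We identify the completed group ring with the completed symmetric algebra of $N_{\tau,\mathbb C}$ by $[\nu]\mapsto e^\nu$.

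The map $[\zeta]\mapsto e^\zeta$ trivializes $\mathcal O\otimes\mathcal L_\tau/\mathfrak a^b$. With $F^{-\ell}$ given by polynomials of degree at most $\ell$, this is the *logarithm sheaf*, an admissible unipotent variation of mixed Hodge structure. Thus
$$\widehat{\mathcal M}_\tau=\varprojlim_bH^{BM}_{d_\tau}(Z_\tau,\mathcal L_{\tau,\mathbb C}/\mathfrak a^b)$$
carries a Hodge filtration.

Put $\mathbb S=N_{\mathbb R}/N$, and let $\mathbb S_\rho$ be the subtorus spanned by $\rho$. Let $Y^+$ be the set of pairs $(p,a)$, where $p$ lies in the nonnegative part of the central fibre of $\mathbb P_{\mathscr P}$, $a\in\mathbb S$, and $\exp(2\pi\mathbf ia)p\in V_0$. Let $Y^+_\tau$ be its part over $Z_\tau$. The closure $\bar Y_\tau^+$ is a compact manifold with corners. Its open faces of codimension one are the $Y^+_{\tau'}$ such that $\tau$ is a facet of $\tau'$.

Dividing each $Y_\tau^+$ by $\mathbb S_{\rho(\tau)}$ gives a space $Y=\bigsqcup Y_\tau$ with a map $\varpi\colon Y\to V_0$. This is the fibre over $\arg t=0$ in the boundary of the real oriented blow-up of $\mathcal V$ along $V_0$. The blow-up is a topological fibre bundle over that of the disk. So we may replace $V_t$, for $t>0$, by $Y$.

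Let $\mathcal L$ be the local system on $Y^+$ freely generated by the lifts of $a$ to $N_{\mathbb R}$. The torus fibres of $Y^+_\tau\to Z_\tau$ become vector spaces on the coverings defined by $\mathcal L$ and $\mathcal L_\tau$. Hence
$$H^{BM}_\bullet(Y^+_\tau,\mathcal L)=H^{BM}_\bullet(Z_\tau,\mathcal L_\tau).$$
The same holds for $Y_\tau$, using lifts to $N_{\rho(\tau),\mathbb R}$. The stratification of $Y^+$ therefore gives boundary maps $\partial\colon\mathcal M_\tau\to\mathcal M_{\tau'}$.

Using these and the bar and Koszul differentials, form
$$C^B=\bigoplus_{\tau,j}\mathcal M_\tau\otimes\mathbb Z[N_{\rho(\tau)}^{\,j}],\qquad C^{dR}=\bigoplus_{\tau,j}\widehat{\mathcal M}_\tau\otimes{\textstyle\bigwedge^j}N_{\rho(\tau)},$$
with the summand $(\tau,j)$ in degree $d_\tau+j$. Put
$$F^{-\ell}C^{dR}=\bigoplus_{\tau,j} F^{j-\ell}\widehat{\mathcal M}_\tau\otimes{\textstyle\bigwedge^j}N_{\rho(\tau)} .$$
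The completion maps and formula (1.1) define $\operatorname{ch}\colon C^B\to C^{dR}$.

**Theorem 3.1.** *There is a natural isomorphism $H_k(V_t,\mathbb Z)\cong H_k(C^B)$. The map $\operatorname{ch}$ induces an isomorphism $H_k(V_t,\mathbb C)\cong H_k(C^{dR})$, which sends $F^{-\ell}$ onto the image of $H_k(F^{-\ell}C^{dR})$. Filtering these complexes by $\dim\tau$ gives the spectral sequence of the closed subsets $Y_{\ge q}=\bigcup_{\dim\tau\ge q}Y_\tau$.*

### 3.2. Cellular resolutions

Call a complex $\mathsf A$ with a finite decreasing filtration $G$ *cellular* if $H^a(\operatorname{gr}^k_G\mathsf A)=0$ for $a\ne k$. Let $\operatorname{Cell}(\mathsf A)$ be the complex formed by the groups $H^k(\operatorname{gr}^k_G\mathsf A)$ and the connecting maps, filtered by degree.

**Lemma 3.2.** *A cellular complex $\mathsf A$ is joined to $\operatorname{Cell}(\mathsf A)$ by a functorial zigzag of filtered quasi-isomorphisms.*

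*Proof.* The groups $\{a\in G^k\mathsf A^k:da\in G^{k+1}\}$ form a subcomplex that maps to both. It is the zeroth step of Deligne's shifted filtration. The graded pieces of that filtration are quasi-isomorphic to the rows of $E_1(\mathsf A,G)$ [D, 1.3.3–1.3.4], and only the row $\operatorname{Cell}(\mathsf A)$ is nonzero. So both maps are quasi-isomorphisms. The same argument applies to each $G^k\mathsf A$. ∎

We apply this terminology to filtered complexes of sheaves through global sections of their Godement resolutions. By functoriality, if every term of $\mathcal A^0\to\mathcal A^1\to\cdots$ is cellular, then the total complex of $\operatorname{Cell}(\mathcal A^\bullet)$ computes the hypercohomology. For a sheaf on $Y$, the subsheaf $G^k$ is the extension by zero from the union of the strata with $d_\tau\ge k$.

*Proof of Theorem 3.1.*

**Step 1: the lattice.** For $y\in Y_\tau$, let $\Lambda_y$ be the set of lifts of $a$ to $N_{\rho(\tau),\mathbb R}$. It is an $N_{\rho(\tau)}$-torsor. For $y'$ near $y$ there is a natural map $\Lambda_{y'}\to\Lambda_y$. So for a divisible abelian group $\mathbb D$ we have sheaves $\mathcal C^j(\mathbb D)$ with stalks $\operatorname{Map}(\Lambda_y^{j+1},\mathbb D)$. With the simplicial differential they resolve the constant sheaf $\mathbb D$.

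Write a tuple $(a_0,\dots,a_j)$ as $a_0[a_1-a_0|\cdots|a_j-a_{j-1}]$. The stratum $Y_\tau$ is the interior of a compact manifold with corners, and $\mathbb D$ is injective. So (3.1) shows that $H_c^\bullet(Y_\tau,\mathcal C^j(\mathbb D))$ is concentrated in degree $d_\tau$, where it equals
$$\operatorname{Hom}\bigl(\mathcal M_\tau\otimes\mathbb Z[N^{\,j}_{\rho(\tau)}],\mathbb D\bigr).$$
Thus $\mathcal C^j(\mathbb D)$ is cellular.

For $j=0$, pulling back to $Y^+$ shows that the connecting maps are the transposes of $\partial$. For general $j$, use the inclusion $\operatorname{Map}(N^{\,j}_{\rho(\tau')},\mathcal C^0)\subset\mathcal C^j$ on $Y_\tau\cup Y_{\tau'}$, which is an equality on $Y_{\tau'}$. We obtain $\operatorname{Cell}(\mathcal C^\bullet(\mathbb D))=\operatorname{Hom}(C^B,\mathbb D)$. Therefore
$$\operatorname{Hom}(H_k(Y,\mathbb Z),\mathbb D)\cong\operatorname{Hom}(H_k(C^B),\mathbb D),$$
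naturally in $\mathbb D$. By left exactness this extends to all abelian groups. Yoneda's lemma gives the first assertion.

**Step 2: the Chern character.** Let $\mathcal U^j$ be the sheaf whose stalk at $y$ consists of the complex polynomial $j$-forms on the affine space spanned by $\Lambda_y$. Then $\mathcal U^\bullet$ resolves $\mathbb C$. Integration over affine simplices gives a map of resolutions $\mathcal U^\bullet\to\mathcal C^\bullet(\mathbb C)$.

The polynomial functions on $\Lambda_y$ are the functions killed by a power of $\mathfrak a$. By the Artin–Rees lemma, the functor $\mathcal M\mapsto\varinjlim_b\operatorname{Hom}(\mathcal M/\mathfrak a^b\mathcal M,\mathbb C)$ is exact on finitely generated modules. The computation of Step 1 therefore shows that $\mathcal U^j$ is cellular, with
$$\operatorname{Cell}(\mathcal U^j)=\bigoplus_\tau\varinjlim_b\operatorname{Hom}(\mathcal M_\tau/\mathfrak a^b\mathcal M_\tau,\mathbb C)\otimes{\textstyle\bigwedge^j}M_{\rho(\tau)} .$$
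The linear dual of $\operatorname{Cell}(\mathcal U^\bullet)$ is $C^{dR}$. Integration over the simplex with vertices $0,\nu_1,\nu_1+\nu_2,\dots$ is transposed to (1.1). This proves the second isomorphism. The assertion on spectral sequences follows because all the zigzags are filtered.

**Step 3: the Hodge filtration.** Put $\Omega^\bullet=\Omega^\bullet_{\mathcal V/\mathrm{disk}}(\log V_0)\otimes\mathcal O_{V_0}$. Let $\mathcal O^{\log}$ be obtained from $\varpi^{-1}\mathcal O_{V_0}$ by adjoining logarithms of local equations of the components of $V_0$, with $\log t=0$. We use the standard description of the limit [Ste, IKN]. The maps
$$R\varpi_*\mathbb C\to R\varpi_*(\mathcal O^{\log}\otimes\Omega^\bullet)\leftarrow\Omega^\bullet\tag{3.2}$$
are quasi-isomorphisms, and the filtration of $\Omega^\bullet$ by form degree induces $F$.

We construct a de Rham counterpart of $\mathcal U^\bullet$. Let $\Omega^\bullet_+$ be the analogue of $\Omega^\bullet$ with logarithmic poles along the whole toric boundary. Let $\Omega_\tau^\bullet\subset\Omega^\bullet_+\otimes\mathcal O_{\bar Z_\tau}$ be the $\mathcal O$-subalgebra generated by the forms $d\log x^m$ with $m\in M_{\rho(\tau)}$. Let
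$$P^j_\rho=\operatorname{Sym}M_{\rho,\mathbb C}\otimes{\textstyle\bigwedge^j}M_\rho$$
be the space of polynomial $j$-forms in linear variables $u_m$, $m\in M_\rho$. Put $\mathcal A^j_\tau=\Omega^\bullet_\tau\otimes P^j_{\rho(\tau)}$.

Define $\mathcal A^j\subset\Omega_+^\bullet\otimes P_0^j$ as the sheaf of sections whose restriction to every $\bar Z_\tau$ lies in $\mathcal A^j_\tau$. It is a complex under the connection
$$\nabla u_m=\frac{d\log x^m}{2\pi\mathbf i},\qquad\nabla(du_m)=0 .$$
Exterior differentiation in $u$ gives maps $\mathcal A^j\to\mathcal A^{j+1}$. Let $F^p$ be the part of total degree at least $p$, where each of $\Omega^1_+$, $u_m$ and $du_m$ counts once. Let $G^k$ consist of the sections vanishing on all $\bar Z_\tau$ with $d_\tau<k$.

At a point of $Z_{\tau_0}$, the toric coordinates that vanish there are part of a coordinate system on $\mathcal V$. Sort the monomials of a power series according to which of these coordinates occur. This splits the stalk of $\mathcal O_{V_0}$ into the stalks of $\mathcal O_{\bar Z_\tau}(-\partial Z_\tau)$, for the faces $\tau$ of $\tau_0$.

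In the coordinate frame, $\Omega^1_\tau$ is obtained by omitting the logarithmic differentials of the coordinates belonging to the rays of $\rho(\tau)$. The spaces of allowed coefficients therefore grow as $\tau$ shrinks. It follows that the stalk of $\mathcal A^j$ is the direct sum of the stalks of $\mathcal A^j_\tau(-\partial Z_\tau)$. This splitting respects $F$, $G$ and differentiation in $u$, and has two consequences.

- (a) By the polynomial Poincaré lemma, $\Omega^\bullet\to\operatorname{Tot}\mathcal A^\bullet$ is an $F$-filtered quasi-isomorphism. It remains a quasi-isomorphism after tensoring with $\mathcal O^{\log}$.
- (b) We have $\operatorname{gr}_G^kF^p\mathcal A^j=\bigoplus_{d_\tau=k}F^p\mathcal A^j_\tau(-\partial Z_\tau)$.

Choose a splitting $M_{\rho(\tau)}=M_\tau\oplus M'$. Then $\Omega_\tau^\bullet=\Omega^\bullet_{\bar Z_\tau}(\log\partial Z_\tau)\otimes\bigwedge^\bullet M'$. The factor $\bigwedge^\bullet M'\otimes\operatorname{Sym}M'_{\mathbb C}$ of $\mathcal A_\tau^j$ is a graded resolution of $\mathbb C$. So $\mathcal A^j_\tau(-\partial Z_\tau)$ is filtered quasi-isomorphic to
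$$\Omega^\bullet_{\bar Z_\tau}(\log\partial Z_\tau)(-\partial Z_\tau)\otimes\operatorname{Sym}M_{\tau,\mathbb C}\otimes{\textstyle\bigwedge^j}M_{\rho(\tau)} .\tag{3.3}$$

Apart from its last factor, (3.3) is the compactly supported logarithmic de Rham complex of the union of the duals of the logarithm sheaves. For an admissible variation with unipotent monodromy, the Hodge spectral sequence of the logarithmic de Rham complex degenerates at $E_1$ [Sa]. By Serre duality the same holds with compact supports. Hence the cohomology of $F^p$ of (3.3) injects into that of (3.3). The latter is concentrated in degree $d_\tau$, by (3.1) and Step 2. So $\mathcal A^j$ and $F^p\mathcal A^j$ are cellular.

It remains to compare $\mathcal A^\bullet$ with $\mathcal U^\bullet$. For $a_0\in\Lambda_y$, send the function $a\mapsto\langle m,a-a_0\rangle$ to
$$u_m-\frac{\log x^m}{2\pi\mathbf i},$$
using the branch determined by $a_0$. This defines a map from $\mathcal U^\bullet$ to the flat sections of $\mathcal O^{\log}\otimes\mathcal A^\bullet$. It is compatible with (3.2).

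The group $\mathbb Z^b$ has no higher cohomology with coefficients in polynomials on $\mathbb R^b$. So $\mathcal U^j$ has no higher direct images under $\varpi$, and we obtain a $G$-filtered map $\varpi_*\mathcal U^j\to\mathcal A^j$. On graded pieces it is the usual comparison between a local system extended by zero and (3.3). It is therefore a filtered quasi-isomorphism.

Thus $\operatorname{Cell}(F^p\mathcal A^\bullet)$ is the $p$-th step of the termwise Hodge filtration of $\operatorname{Cell}(\mathcal U^\bullet)$. By (a), the image of its cohomology is $F^pH^\bullet(Y,\mathbb C)$. Taking annihilators finishes the proof. ∎

## 4. Mellin transforms of pairs of pants

Return to the setting of the introduction, with $\mathscr P$ as in Lemma 2.1. Fix a cell $\tau$, and write
$$\sigma=\sigma(\tau),\qquad z_v=c_vx^{m_v},\qquad W_i=\sum_{v\in\sigma_i}z_v .$$
For $v\in\sigma_i$, the function $f_i/(k_vx^{m_v})$ is regular on the chart of $\tau$ and restricts to $W_i/z_v$ on $O_\tau$. By (G), these functions cut out a submanifold $\mathcal V$ to which Section 3 applies. We have $Z_\tau=\{W_1=\dots=W_r=0\}$.

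If some $\sigma_i$ is a single point, then $Z_\tau$ is empty and $I_\sigma=J_\sigma=0$. Assume otherwise.

**Lemma 4.1.** *There are $N$-equivariant isomorphisms $\mathcal M_\tau\cong I_{\sigma(\tau)}$ under which $\partial$ is restriction with the incidence sign.*

*Proof.* We use the description of the coamoeba of a hyperplane as the complement of a zonotope; see [KZ]. For $a\in N_{\mathbb R}$, put
$$\phi_v(a)=\langle m_v,a\rangle+\frac{\operatorname{Im}\log c_v}{2\pi}.$$
Let $C_i$ be the set of $a$ such that $0$ lies in the convex hull of $\{e^{2\pi\mathbf i\phi_v(a)}\}_{v\in\sigma_i}$. Put $C_\sigma=\bigcap_iC_i$. With $\Delta^{\sigma_i}$ the standard simplex, consider
$$\Pi=\Bigl\{(b,a)\in\prod_i\Delta^{\sigma_i}\times\mathbb S:\ \sum_{v\in\sigma_i}b_ve^{2\pi\mathbf i\phi_v(a)}=0\text{ for all }i\Bigr\}.$$
This is a compact manifold with corners, and $Y_\tau^+$ is the product of its interior with a vector space. It maps onto $C_\sigma/N$ with convex fibres. So $\bar Y_\tau^+\to C_\sigma/N$ induces isomorphisms on cohomology with local coefficients. Poincaré duality on $Y^+_\tau$, which has dimension $2d-\dim\tau$, gives
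$$\mathcal M_\tau\cong H^d(\bar Y^+_\tau,\mathcal L)\cong H^d_c(C_\sigma,\mathbb Z).$$

Here we orient $Y_\tau^+$ so that its product with the tangent space of $\tau$ has the complex orientation of $\{W_1=\dots=W_r=0\}\subset N\otimes\mathbb C^\times$. The outward normal along the face $Y^+_{\tau'}$ points from $\tau$ into $\tau'$. So $\partial$ becomes restriction with the incidence sign, after rescaling by signs depending only on $\dim\tau$.

By (G), the affine map $\phi\colon N_{\mathbb R}\to\prod_i\mathbb R^{\sigma_i}/\mathbb R$ is surjective. The set $C_i$ is pulled back from the $i$-th factor. In that factor, its complement is the disjoint union of the lattice translates of the open convex set
$$U_i=\{|\phi_u-\phi_v|<1/2\text{ for all }u,v\in\sigma_i\}.$$
By the long exact sequence, the closed set has compactly supported cohomology only in degree $|\sigma_i|-2$. There it is the augmentation ideal of $\mathbb Z[\mathbb Z^{\sigma_i}/\mathbb Z]$.

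The Künneth formula now proves (3.1). It also shows that the iterated connecting map
$$H_c^d(C_\sigma,\mathbb Z)\to H^n_c\Bigl(N_{\mathbb R}\setminus\bigcup_iC_i,\ \mathbb Z\Bigr)=\mathbb Z[N^\sigma]\tag{4.1}$$
is injective with image $I_\sigma$. Here $y^\mu$ stands for the component $\phi^{-1}(\mu+\prod U_i)$, oriented by a fixed orientation of $N_{\mathbb R}$.

For $\sigma'\subset\sigma$, this component is contained in the one labelled by $\mu|_{\sigma'}$. So (4.1) commutes with restriction. ∎

The next formula is a version of the generalized Pochhammer integral [Be]. We prove it because the precise cycle matters.

**Lemma 4.2.** *Let $W=\sum_{v\in\sigma}z_v$ with $|\sigma|\ge2$, and let $\mathrm{vol}$ be an invariant volume form on $(\mathbb C^\times)^\sigma/\mathbb C^\times$. In the universal cover of this torus, let $\gamma$ be the cycle on $\{W=0\}$ corresponding to the sphere $\partial U$, where $U=\{|\phi_u-\phi_v|<1/2\}$. If $\beta\in\mathbb C^\sigma$ and $\sum\beta_v=k\in\mathbb Z_{>0}$, then*
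$$\int_\gamma\operatorname{Res}\frac{z^\beta\,\mathrm{vol}}{W^k}=\kappa_k\prod_{v\in\sigma}\frac1{\Gamma(1-\beta_v)},$$
*where $\kappa_k\ne0$ is independent of $\beta$.*

*Proof.* Both sides are entire in $\beta$. First take $k=1$ and $\operatorname{Re}\beta_v>0$.

Represent $\partial U$ by the points of $[0,1/2]^\sigma$ with minimum $0$ and maximum $1/2$. Its preimage in the cover of $\Pi$ is the real sphere
$$\{z\in\mathbb R^\sigma:W=0,\ \textstyle\sum|z_v|=2\},$$
cut along the hyperplanes $z_v=0$ and rejoined by half circles of radius zero on which $0\le\arg z_v\le\pi$. This preimage represents $\gamma$, since it maps to $\partial U$ with convex fibres.

The inserted pieces contribute nothing because $\operatorname{Re}\beta_v>0$. The chamber where exactly the coordinates in $S\subset\sigma$ are negative is a product of two simplices. Put $\beta_S=\sum_{v\in S}\beta_v$. By Dirichlet's formula the integral is, up to a fixed nonzero factor,
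$$\sum_S e^{\pi\mathbf i(\beta_S-|S|)}\frac{\prod_v\Gamma(\beta_v)}{\Gamma(\beta_S)\Gamma(1-\beta_S)}=\frac{\prod_v\Gamma(\beta_v)}{2\pi\mathbf i}\sum_S(-1)^{|S|}\bigl(e^{2\pi\mathbf i\beta_S}-1\bigr).$$
The terms $S=\emptyset$ and $S=\sigma$ vanish, so the last sum is $\prod_v(1-e^{2\pi\mathbf i\beta_v})$. The reflection formula gives
$$(-2\pi\mathbf i)^{|\sigma|-1}\prod_v\Gamma(1-\beta_v)^{-1}.$$

For larger $k$, apply $z_v\partial/\partial z_v$ to $z^\beta W^{-k}$. This shows that the integral for $(\beta+e_v,k+1)$ is $\beta_v/k$ times the integral for $(\beta,k)$. The formula follows with $\kappa_{k+1}=-\kappa_k/k$. ∎

**Lemma 4.3.** *The map $\Psi$ identifies $\widehat{\mathcal M}_\tau$ with the completion of $J_\sigma$. It sends $F^{-\ell}$ onto the part of level at most $\ell$.*

*Proof.* The ring $\mathbb C[N^\sigma]$ is finite over $\mathbb C[N_\tau]$. Its maximal ideals above $\mathfrak a$ are given by $y_v=e^{-2\pi\mathbf i\alpha_v}$, for $\alpha\in\mathrm{Box}$ supported in $\sigma$. At such a point the $i$-th factor of $I_\sigma$ is the unit ideal, unless $\alpha|_{A_i}=0$. So $\operatorname{ch}$ identifies the two completions. The map $\Psi$ differs from it by a unit.

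We next describe $F$ by pole order, as in [Ba]. For $\beta\in\mathbb Q^\sigma_{\ge0}$ with
$$\sum_v\beta_v\tilde m_v=(m,k_1,\dots,k_r)\in M\times\mathbb Z^r_{>0},$$
put $\omega_\beta=\operatorname{Res}\bigl(z^\beta\prod_iW_i^{-k_i}\,\mathrm{vol}\bigr)$, where $\mathrm{vol}$ is an invariant volume form on $O_\tau$. We claim that
$$F^{-\ell}\widehat{\mathcal M}_\tau=\operatorname{span}\{\omega_\beta\otimes g:\ g\in\operatorname{Sym}N_{\tau,\mathbb C},\ |\beta|-r+\deg g\le\ell\}.\tag{4.2}$$

Let $H_i\subset\bar O_\tau$ be the divisor of $W_i$. Let $\mathcal B=\mathcal H^r_{\bar Z_\tau}(\mathcal O_{\bar O_\tau})$, filtered by the pole order $\sum(k_i-1)$. Multiplication by $\bigwedge_i dW_i/W_i$ is a filtered quasi-isomorphism from the logarithmic de Rham complex of $\bar Z_\tau$ to that of $\mathcal B$, shifted by $r$. Locally this is the one-variable statement of [D, 3.1.11] in each coordinate $W_i$. It persists with coefficients in the logarithm sheaves, as one sees by filtering by powers of $\mathfrak a$.

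The graded pieces of $\mathcal B$ are sums of sheaves $\mathcal O_{\bar Z_\tau}(\sum k_iH_i)$ with all $k_i\ge1$. Their Koszul resolutions consist of nef line bundles on $\bar O_\tau$. By Demazure vanishing they have no higher cohomology, and their sections come from lattice points of the corresponding polytopes. The logarithmic cotangent bundle of $\bar O_\tau$ and the canonical extensions of the logarithm sheaves are trivial bundles. So global sections compute the filtered cohomology. In the top degree this gives (4.2).

We now compute the class of $\omega_\beta\otimes1$. The kernel of $N_\tau\to N^\sigma$ splits off a torus factor of $Z_\tau$, which contributes a nonzero constant. So we may assume that $N_\tau\subset N^\sigma$ has finite index.

Put $s_v=D_v/2\pi\mathbf i$. The constant section $1$ of the logarithm sheaf is $e^{-\zeta}[\zeta]$, and
$$e^{-\zeta}=\prod_vc_v^{s_v}z_v^{-s_v}.$$
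Let $\gamma$ be the product over $i$ of the cycles of Lemma 4.2. Up to a common sign, the coefficient of $y^\mu$ in (4.1) is evaluation on $\mu+\gamma$. Hence the class of $\omega_\beta\otimes1$ is
$$\pm\sum_{\mu\in N^\sigma/N_\tau}y^\mu\int_{\mu+\gamma}e^{-\zeta}\omega_\beta .$$

Translation by $\mu$ multiplies the integral by $e^{2\pi\mathbf i\langle\beta-s,\mu\rangle}$. In the summand $\alpha$ we have $\operatorname{ch}(y^\mu)=e^{2\pi\mathbf i\langle s-\alpha,\mu\rangle}$. So the sum vanishes unless $\alpha$ is the fractional part of $\beta$. In that summand, Lemma 4.2 gives a nonzero multiple of $\prod_vc_v^{s_v}/\Gamma(1-\beta_v+s_v)$. Thus $\Psi(\omega_\beta\otimes1)$ is a nonzero multiple of
$$\prod_{v\in\sigma}\frac{\Gamma(1-\alpha_v+s_v)}{\Gamma(1-\beta_v+s_v)}=\prod_{v\in\sigma}\ \prod_{j=0}^{\lfloor\beta_v\rfloor-1}(s_v-\alpha_v-j).$$

This polynomial has level at most $|\beta|-r$. By (4.2), $\Psi(F^{-\ell})$ therefore has level at most $\ell$. Conversely, take $\beta=\alpha+\sum e_{v_i}$, with one $v_i\in\sigma_i$ for each $i$ such that $\alpha|_{A_i}=0$. We obtain the generators $\prod s_{v_i}$ of $J_\sigma^\alpha$, of level exactly $|\beta|-r$. Since $\operatorname{Sym}N_{\tau,\mathbb C}$ surjects onto $\operatorname{Sym}N^\sigma_{\mathbb C}$, (4.2) gives equality. ∎

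## 5. Proof of Theorem 1.1

Replacing $t$ by a power changes neither the fibres over the positive real axis nor the filtration $F$. So we may use Lemma 2.1.

By Lemma 4.1, the first maps in the sequences of Lemma 2.1 embed $K^B$ into $C^B$ as a subcomplex. Filtering by $\dim\rho$ shows that this embedding is a quasi-isomorphism. Theorem 3.1 then gives
$$H_k(V_t,\mathbb Z)\cong H_k(K^B).$$

Identify each $\widehat{\mathcal M}_\tau$ with the completion of $J_{\sigma(\tau)}$ through $\operatorname{ch}$. In the same way, $K^{dR}$ embeds into $C^{dR}$, and the embedding is a quasi-isomorphism in each level. The homology of $C^{dR}$ is finite-dimensional by Theorem 3.1. Hence completing $K^{dR}$ does not change its homology.

Multiplication by $\widehat\Gamma\prod_vc_v^{-D_v/2\pi\mathbf i}$ commutes with the restriction maps and the Koszul differential. So it is an automorphism of $C^{dR}$. By Lemma 4.3 it sends $F^{-\ell}C^{dR}$ onto the direct summand of level at most $\ell$. Assertion (2) follows from Theorem 3.1.

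For (1), fix $\mu\in\mathbb Z^A$ and move the leading coefficients along
$$\log c+2\pi\mathbf i\theta\mu,\qquad0\le\theta\le1 .$$
The spaces $Y$, with their strata, form a fibre bundle over the interval. Step 1 of Section 3 and Lemma 4.1 apply to its total space, compatibly with restriction to each fibre. So the identification with $H_k(K^B)$ is constant in $\theta$.

At $\theta=1$ the function $\phi$ has increased by $\mu$. The component then labelled $\mu'$ in (4.1) is the one labelled $\mu'-\mu$ at $\theta=0$. Parallel transport along this loop is therefore multiplication by $y^{-\mu}$.

In the original parameter, the family $k_v(e^{2\pi\mathbf i\theta}t)$ has leading coefficients $e^{2\pi\mathbf i\theta\lambda_v}c_v$. Taking $\mu=\lambda$ proves (1). ∎

## 6. Tropical periods and polarizations

We first compare $Y$ with a space that maps to $X$, similar to the phase tropical varieties of [KZ]. The cells of $X$ are the images $\tau/\rho'$ in $N_{\rho',\mathbb R}$, where $Z_\tau\ne\emptyset$ and $\rho'$ is a face of $\rho(\tau)$. Put
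$$Y'=\Bigl(\bigcup_\tau\bar\tau\times\bar Y^+_\tau\Bigr)\Big/\sim,$$
where the union is taken in $X\times Y^+$, and $\mathbb S_{\rho'}$ is divided out over $N_{\rho',\mathbb R}$. There are proper maps $Y'\to Y$ and $\pi\colon Y'\to X$.

**Lemma 6.1.** *The space $Y'$ is a topological manifold. The map $Y'\to Y$ induces an isomorphism on cohomology, and $R^p\pi_*\mathbb C=\mathcal F^p$.*

*Proof.* Use the local coordinates of Step 3 in Section 3. The absolute values of the equations of $a+1$ components of $V_0$ contribute a factor
$$\{(w,b)\in\Delta^a\times\mathbb R_{\ge0}^{a+1}:\ w_jb_j=0\text{ for all }j\}.$$
The map $(w,b)\mapsto w-b$ identifies it with $\mathbb R^{a+1}/\mathbb R(1,\dots,1)$. Each remaining toric coordinate contributes a half cylinder capped by a disk. All other factors are smooth. So $Y'$ is a manifold.

The fibre of $Y'\to Y$ over a point of $Y_\tau$ is the product of a simplex and a polydisk. This gives the second assertion.

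The fibre of $\pi$ over an interior point $w$ of $\tau/\rho'$ is $\bar Y_\tau^+/\mathbb S_{\rho'}$. By the proof of Lemma 4.1, it has the cohomology of a translate of the closed coamoeba of $V_w$. The choice of $\log c$ determines the translation up to a connected group preserving the coamoeba. This gives the last assertion. ∎

A comparison similar to the following appears in [AP].

**Lemma 6.2.** *From the second page on, Poincaré duality identifies the Leray spectral sequence of $\pi$ with the spectral sequence of the subsets $Y_{\ge q}$.*

*Proof.* Compute the Leray spectral sequence using the skeleta $X_q$. A point of $Y'\setminus\pi^{-1}X_{q-1}$ maps into $Y_{\ge q}$. So the maps
$$H^k(Y',\pi^{-1}X_{q-1})\cong H_{2d-k}(Y'\setminus\pi^{-1}X_{q-1})\to H_{2d-k}(Y_{\ge q})$$
induce a morphism of spectral sequences.

On the first page, this morphism vanishes on a $q$-cell $\tau/\rho'$ with $\rho'\ne0$, because then $\dim\tau>q$. On a cell $\tau$ it is
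$$H^\bullet(Y_\tau^+)\cong H_\bullet^{BM}(Y_\tau^+)\to H^{BM}_\bullet(Y_\tau),$$
that is, integration along $\mathbb S_{\rho(\tau)}$.

Filter the first pages by $\dim\tau$. Since $Y^+_\tau\cong Y_\tau\times\mathbb S_{\rho(\tau)}$, the graded piece of the source belonging to $\tau$ is
$$\bigoplus_{\rho'\preceq\rho(\tau)}H^\bullet(Y^+_\tau/\mathbb S_{\rho'})=H^\bullet(Y_\tau)\otimes\bigl[\mathbb C\to H^\bullet(S^1)\bigr]^{\otimes\dim\rho(\tau)} .$$
Integration maps this complex quasi-isomorphically to $H^\bullet(Y_\tau)\cong H^{BM}_\bullet(Y_\tau)$. ∎

*Proof of Theorem 1.2.* The Koszul homology of a polynomial ring is represented by constants. That of its maximal homogeneous ideal is represented by elements with linear coefficients. The map $N_{\rho,\mathbb C}\to N^\sigma_{\mathbb C}$ is surjective, so the Künneth formula shows that the $j$-th Koszul homology of $J^\alpha_\sigma$ has level $j+\epsilon(\alpha)$.

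Hence, for fixed $\alpha$ and level, the spectral sequence of $C^{dR}$ has only one nonzero row. Its second page is therefore canonically $H_\bullet(K^{dR})$. By Lemma 6.2 it is also $\bigoplus H^q(X,\mathcal F^p)$, with $q=\dim\tau$ and $j=d-p$.

These identifications are locally constant in $\log c$. In particular they commute with the action of $\mathbb Z^A$ from Section 5, so they respect the decompositions by $\alpha$. This proves (1).

Let $L$ be the Leray filtration of $H=H^\bullet(V_t,\mathbb C)$. Let $H_\alpha$ be the generalized eigenspace of $\mathbb Z^A$ corresponding to $\alpha$. The factor $\widehat\Gamma\prod c_v^{-D_v/2\pi\mathbf i}$ is $1$ plus terms that raise the level, so it acts trivially on $\operatorname{gr}_L$. Together with Theorem 1.1, this gives
$$\Psi^{-1}H^q(X,\mathcal F^p_\alpha)=L^q\cap F^{p-\epsilon(\alpha)}\cap H^{p+q}_\alpha.\tag{6.1}$$
On this subspace $\Psi$ is the projection to $\operatorname{gr}^q_L$. Both $L$ and $F$ are multiplicative, and $\mathbb Z^A$ acts by ring automorphisms. Assertion (3) follows.

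For (2), put $\mathcal E=R\pi_*\mathbb C$. As $\log c$ varies, the fibres of $\pi$ over each point of $X$ form a fibre bundle. So $\mathbb Z^A$ acts on $\mathcal E$ in the derived category, preserving the product and the trace. Decompose $\mathcal E=\bigoplus\mathcal E_\alpha$ into generalized eigenobjects. Then $\mathcal E_\alpha$ has cohomology sheaves $\mathcal F^p_\alpha$ and is supported on $X_\alpha$.

By equivariance, Poincaré duality pairs $\mathcal E_\alpha$ only with $\mathcal E_{\alpha^*}$. It does so through a morphism
$$\mathcal E_\alpha\otimes\mathcal E_{\alpha^*}\to\omega_{X_\alpha}[-2d],\tag{6.2}$$
where $\omega_{X_\alpha}$ is the dualizing complex. The target lies in degrees at least $2d-d_\alpha$.

Let $\iota$ be the inclusion into $X$ of an open $d_\alpha$-cell $\tau$ of $X_\alpha$. Near $\tau$, the complex $\mathcal E_\alpha$ is supported on $\tau$, so $\iota^!\mathcal E_\alpha\cong\iota^*\mathcal E_\alpha$. This says that $H_c^\bullet(Y_\tau^+)\to H^\bullet(Y^+_\tau)$ is an isomorphism on the $\alpha$-part. Thus the intersection form used to define $Q_{\rm trop}$ makes sense, and it is the restriction of (6.2) to $\tau$.

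Take $\xi$ and $\xi'$ in the subspaces (6.1) for $(p,q,\alpha)$ and $(p',q',\alpha^*)$, of total degree $2d$. They lift to the cohomology of the canonical truncations of $\mathcal E_\alpha$ and $\mathcal E_{\alpha^*}$ in degrees at most $p$ and $p'$. There are three cases.

- If $p+p'<2d-d_\alpha$, then (6.2) vanishes on the tensor product of the truncations. The pairing is zero.
- If $p+p'>2d-d_\alpha$, then $\xi\cup\xi'\in F^{d+1}H^{2d}=0$.
- If $p+p'=2d-d_\alpha$, then on the truncations (6.2) factors through the sheaf map $\mathcal F^p_\alpha\otimes\mathcal F^{p'}_{\alpha^*}\to\mathcal H^{-d_\alpha}\omega_{X_\alpha}$. The trace is the sum over the $d_\alpha$-cells, so the pairing is $Q_{\rm trop}(\Psi\xi,\Psi\xi')$. ∎

*Proof of Corollary 1.3.* Each $V_w$ is now a product of a torus and hyperplane arrangement complements. So $\mathcal F^p$ is the sheaf of tropical $p$-forms [IKMZ]. The map $\operatorname{ch}$ and the isomorphism of Theorem 1.2(1) are defined over $\mathbb Q$. The displayed formula follows from the expansion of $\log\Gamma(1+s)$ and the relation $\sum_vD_v=0$. The other assertions are special cases of the two theorems. ∎

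**Remark 6.3.** The Chern class of a toric line bundle lies in $F^1$, is invariant under $\mathbb Z^A$, and vanishes on the fibres of $\pi$. By (6.1), $\Psi$ sends it to its Leray class in $H^1(X,\mathcal F_0^1)$. Theorem 1.2(3) then describes the Lefschetz operator. So, after a base change making the monodromy unipotent, the two theorems give the PLH of every primitive cohomology group.

**Remark 6.4.** In the setting of [Y1], we have $r=1$, and $A$ is the set of lattice points of a reflexive polytope. Take $c_0=-1$ and $\log c_0=\pi\mathbf i$.

For a Laurent polynomial $g$ in the $y_v$, the element $(y_0-1)g\in I(0)$ restricts to zero for every $\rho\ne0$. It is therefore a $d$-cycle of $K^B$. Since $D_0=-\sum_{v\ne0}D_v$, the reflection formula gives
$$\Psi\bigl((y_0-1)g\bigr)=D_0\cdot\frac{\prod_{v\ne0}\Gamma(1+D_v/2\pi\mathbf i)}{\Gamma\bigl(1+\sum_{v\ne0}D_v/2\pi\mathbf i\bigr)}\cdot\prod_{v\ne0}c_v^{-D_v/2\pi\mathbf i}\cdot\operatorname{ch}(g).$$
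The fraction is the Gamma class of the mirror hypersurface, and $\sum\lambda_vD_v$ plays the role of the radiance obstruction. When $c_v=1$ for $v\ne0$, this is the formula for the lattice in [Y1], up to powers of $2\pi\mathbf i$.

In general the factor involving the $c_v$, which does not appear in [Y1], is needed. Indeed, rescaling $t$ changes the limit Hodge structure of a Tate curve without changing its tropicalization. The dependence of periods on leading coefficients was noted in [Y2].

**Example 6.5.** Let $f=x_1+x_1^{-1}+x_2+tx_2^{-1}$. Then $V_t$ is the Legendre curve with parameter $t$. The triangulation is not unimodular, and $\mathrm{Box}=\{0,(\tfrac12,\tfrac12,0,0)\}$.

The nonzero element contributes all of $H_1(K^{dR})=\mathbb C[h]/(h^2)$, where $h=D_3=D_4=-D_1=-D_2$. With $s=h/2\pi\mathbf i$,
$$\widehat\Gamma=\frac{\Gamma(\frac12-s)^2\,\Gamma(1+s)^2}{\Gamma(\frac12)^2}=16^{\,s}.$$
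So the nilpotent orbit is governed by $t/16$. This agrees with the classical expansion $t\sim16e^{\pi\mathbf i\tau}$ of the modular lambda function.
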